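\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title{\bf A short proof of the vanishing dissipation limit for non-isentropic Navier--Stokes equations with shock data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the one-dimensional Navier--Stokes equations of a heat-conducting gas, with a weak Euler shock as initial data. Huang and Wang showed that the solution is global and that, as the dissipation vanishes, it tends to the shock uniformly away from the shock line and the initial time. We give a shorter, self-contained proof. A fixed point in $L^\infty$ and an explicit formula for the specific volume replace both the theory of discontinuous solutions and the higher-order energy estimates. The $L^2$ contraction around the viscous shock is reduced to one scalar inequality and needs no second-order expansion of the profile. A separate argument gives a logarithmic rate that is uniform in the ratio of heat conductivity to viscosity, so that this ratio may vary along the limit.
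\end{abstract}

\section{Introduction}

In Lagrangian coordinates, a viscous and heat-conducting polytropic gas on the line obeys
\begin{equation}\label{ns}
\left\{\begin{aligned}
&v_t-u_x=0,\\
&u_t+p_x=\ve\Big(\frac{u_x}{v}\Big)_x,\\
&E_t+(pu)_x=\Big(\frac{\kappa\theta_x+\ve uu_x}{v}\Big)_x,
\end{aligned}\right.
\qquad p=\frac{R\theta}{v},\quad E=c_v\theta+\frac{u^2}2,\quad c_v=\frac R{\gamma-1}.
\end{equation}
Here $v$, $u$, $\theta$ are the specific volume, velocity and temperature, and $R>0$, $\gamma>1$ are constants. We write $U=(v,u,E)$ and prescribe the Riemann data
\begin{equation}\label{data}
U(0,x)=U_-\quad(x<0),\qquad U(0,x)=U_+\quad(x>0),
\end{equation}
with $v_\pm,\theta_\pm>0$. The viscosity $\ve$ and the heat conductivity $\kappa=\kappa(\ve)$ are comparable:
\begin{equation}\label{ratio}
0<\underline\nu\le\nu:=\kappa/\ve\le\bar\nu<\infty .
\end{equation}
For $\ve=\kappa=0$, \eqref{ns} is the Euler system $U_t+F(U)_x=0$, with $F=(-u,p,pu)$.

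For artificial viscosity, the inviscid limit in the presence of shocks was justified by Goodman--Xin \cite{GX} and Yu \cite{Yu}, and for all data of small variation by Bianchini--Bressan \cite{BB}. For physical viscosity, Gilbarg \cite{Gi} constructed the shock layers, and Hoff--Liu \cite{HL} treated shock data for isentropic flow. The limit for \eqref{ns} with shock data is due to Huang--Wang \cite{HW}. Their proof combines Hoff's discontinuous solutions \cite{Ho}, the weighted and shifted relative entropy of Kang--Vasseur \cite{KV}, a second-order expansion of the profile taken in part from Kang--Vasseur--Wang \cite{KVW}, and a hierarchy of energy estimates with jump terms. More recently, Kwon--Meng--Vasseur \cite{KMV} have given a streamlined account of the Kang--Vasseur method for general viscous systems. Chen--Wang \cite{CW} have obtained decay rates for small $H^2$ perturbations of a shock profile of \eqref{ns}, a class that does not contain \eqref{data}.

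The Euler system has characteristic speeds $\lambda_1=-\lambda_3$, $\lambda_2=0$ and $\lambda_3=\sqrt{\gamma p/v}$. We assume that $U_\pm$ form a $3$-shock of speed $s$:
\begin{equation}\label{RH}
F(U_+)-F(U_-)=s(U_+-U_-),\qquad \lambda_3^+<s<\lambda_3^-,\qquad \lambda_i^\pm:=\lambda_i(U_\pm).
\end{equation}
Let $U^S(t,x)=U_\pm$ for $\pm(x-st)>0$, and let $\delta=|p_--p_+|$. For weak shocks, $|U_+-U_-|$ is comparable to $\delta$. By a \emph{solution} we mean a distributional solution, continuous in $t\ge0$ with values in $L^2_{\rm loc}$, such that on every strip $(0,T)\times\R$ the functions $U$ and $1/v$ are bounded, $v,\theta>0$, and $u_x,\theta_x\in L^2$.

\begin{theorem}\label{thm}
Given $U_+$, $\underline\nu$ and $\bar\nu$, there is $\delta_0>0$ such that, under \eqref{ratio}, \eqref{RH} and $\delta\le\delta_0$, the problem \eqref{ns}, \eqref{data} has a unique global solution $U^\ve$ for every $\ve>0$. It has the following properties.
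\begin{itemize}
\item[(i)] $u^\ve$ and $\theta^\ve$ are continuous for $t>0$. For each $\tau>0$, the functions $u^\ve_x,\theta^\ve_x,v^\ve,v^\ve_x,v^\ve_t$ are uniformly H\"older continuous on $\{t\ge\tau,\ x<0\}$ and on $\{t\ge\tau,\ x>0\}$. The functions $u^\ve_t,u^\ve_{xx},v^\ve_{xt},\theta^\ve_t,\theta^\ve_{xx}$ are locally H\"older continuous in $\{t>0,\ x\ne0\}$. The jumps at $x=0$ satisfy
\begin{equation}\label{jumps}
|[v^\ve]|+t\,|[u^\ve_x]|+t\,|[\theta^\ve_x]|\le C\delta e^{-ct/\ve},
\end{equation}
with $c,C>0$ independent of $t$ and $\ve$.
\item[(ii)] For $0<h<T$ there is $C$ such that, for all small $\ve$,
\begin{equation}\label{limit}
\sup_{h\le t\le T}\ \sup_{|x-st|\ge h}|U^\ve-U^S|\le C|\ln\ve|^{-1/6}.
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
This is Theorem 1.1 of \cite{HW}, with a rate added. There \eqref{jumps} is written without the factors $t$. The two forms agree on $t\ge h$, but near $t=0$ a factor is necessary. Indeed, for constant $\nu$, scaling gives $[u^\ve_x](\ve)=\ve^{-1}[u^1_x](1)$, and $[u_x^1](1)\neq0$ by \eqref{jumpformula} below. The case of a $1$-shock follows by the reflection $(x,u)\mapsto(-x,-u)$.
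\end{remark}

\begin{remark}
After rescaling, \eqref{limit} is a statement about large times. The rescaled solution still depends on $\ve$ through $\nu$, so the large-time convergence has to be uniform in $\nu$. This point is not discussed in \cite{HW}, and Section \ref{s:uniform} is devoted to it. If $\kappa/\ve$ is constant and no rate is wanted, that section can be omitted.
\end{remark}

We now describe the proof and its sources. The first simplification is to separate regularity from stability. We solve \eqref{ns} locally for any data that are $L^\infty$-close to a constant, in norms that measure H\"older continuity in time only. Such norms do not see the jump. They were used for rough Navier--Stokes data by Chen--Hu--Nguyen \cite{CHN}, and the heat estimate \eqref{maxreg} is a weighted form of theirs. Regularity in $x$ then follows from the continuity of the stress, as observed by Hoff \cite{Ho}, and from a formula for $v$ in the spirit of Kazhikhov--Shelukhin \cite{KS}. As a result, an $L^2$ bound alone continues the solution. No energy estimate for second derivatives or time derivatives is needed, and the shift is never differentiated twice.

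The second simplification concerns the $L^2$ bound. We use the relative entropy \cite{Da,Di} with the weight, shift and Poincar\'e inequality of \cite{KV}, as do \cite{HW,KVW,KMV}. However, we apply the Poincar\'e inequality once, to the projection of the perturbation on the shock direction that is orthogonal for the viscosity matrix. Two constants $\beta$ and $\Lambda$ then govern both the profile and the entropy balance, and their values are never computed. This removes the key Lemma 2.2 of \cite{HW}.

For uniformity in $\nu$, we bound the antiderivative of the perturbation by means of Hopf--Cole exponentials \cite{Hp}. The antiderivative of the relative entropy serves as a ghost weight in the sense of Alinhac \cite{Al}. Apart from textbook facts, the only results we quote are the center manifold theorem and interior Schauder regularity.

Section \ref{s:shock} constructs the viscous shock. Section \ref{s:main} contains the local theory and reduces Theorem \ref{thm} to the estimates proved in Sections \ref{s:apriori} and \ref{s:uniform}.

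\medskip
\noindent\textbf{Notation.} We write $\|\cdot\|$ and $\|\cdot\|_\infty$ for the norms of $L^2(\R)$ and $L^\infty(\R)$. For a function that jumps at $x=0$, $f_x$ is the pointwise derivative on $x\ne0$. A hat denotes the last two components of a vector, or the lower right $2\times2$ block of a matrix. Constants never depend on time or on $\nu\in[\underline\nu,\bar\nu]$. They may depend on $\delta$ only in \eqref{limit}, in \eqref{decay}, and from Section \ref{s:energy} on.

\section{Viscous shock wave}\label{s:shock}

By scaling it suffices to consider $\ve=1$, $\kappa=\nu$. Adding a constant to $u$, we may also assume $u_+=0$. The system becomes
\begin{equation}\label{sys}
U_t+F(U)_x=V_x,\qquad V=B(U)U_x,\qquad
B(U)=\frac1v\begin{pmatrix}0&0&0\\0&1&0\\0&(1-\nu/c_v)u&\nu/c_v\end{pmatrix}.
\end{equation}
The entropy $\eta(U)=-R\ln v-c_v\ln\theta$ is strictly convex. Its gradient $Y=\eta'(U)=(-p,u,-1)/\theta$ satisfies
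\begin{equation}\label{entropy}
Y\cdot F'(U)=0,\qquad Y_x\cdot V=\frac{u_x^2}{v\theta}+\frac{\nu\theta_x^2}{v\theta^2}.
\end{equation}
Differentiating the first identity shows that $\eta''F'=-Y\cdot F''$ is symmetric. Hence $A_\pm=F'(U_\pm)$ is self-adjoint for the inner product $\ip{f}{g}_\pm=f\cdot\eta''(U_\pm)g$. Put $B_\pm=B(U_\pm)$. Since $u_+=0$, both $B_+$ and $\eta''(U_+)$ are diagonal, so $B_+$ is self-adjoint for $\ip\cdot\cdot_+$ as well.

Let $r$ be an eigenvector of $A_+$ for $\lambda_3^+$ with $\ip rr_+=1$. It is proportional to $(1,-\lambda_3^+,-p_+)$. Define
\[
\beta=\ip r{B_+r}_+>0,\qquad \Lambda=\ip r{F''(U_+)(r,r)}_+=\nabla\lambda_3(U_+)\cdot r .
\]
By genuine nonlinearity, we may choose the sign of $r$ so that $\Lambda>0$. The next lemma is the usual center manifold construction of weak profiles; see Majda--Pego \cite{MP}.

\begin{lemma}\label{l:profile}
For small $\delta$, the number $b=\ip r{U_--U_+}_+$ is positive and comparable to $\delta$. System \eqref{sys} has a traveling wave $\bar U(x-st)$ with $\bar U(\pm\infty)=U_\pm$, and there is an increasing function $z:\R\to(0,1)$ with $z(0)=\frac12$ such that
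\begin{equation}\label{profile}
\bar U'=-b\,\big(r+O(\delta)\big)z',\qquad z'=\frac{\Lambda b}{2\beta}\big(1+O(\delta)\big)z(1-z),\qquad |\bar U''|\le C|\bar U'| .
\end{equation}
\end{lemma}

\begin{proof}
The profile equation is
\begin{equation}\label{ode}
B(\bar U)\bar U'=F(\bar U)-F(U_+)-s(\bar U-U_+).
\end{equation}
Its first component gives $u=-s(v-v_+)$. The other two become
\[
v'=-\frac vs\big(p-p_++s^2(v-v_+)\big),\qquad
\theta'=-\frac{sv}\nu\Big(c_v(\theta-\theta_+)+p_+(v-v_+)-\frac{s^2}2(v-v_+)^2\Big).
\]
For $s=\lambda_3^+$, the linearization at $(v_+,\theta_+)$ has negative trace, and its kernel corresponds to $r$.

Adjoin the equations $s'=\nu'=0$. The center manifold theorem \cite{Va} gives a locally invariant $C^3$ manifold, tangent to the center subspace, which contains all nearby equilibria. Its slices are invariant curves $\zeta\mapsto\Gamma(\zeta;s,\nu)$ through $U_+$ and $U_-$, which we parametrize by $\zeta=\ip r{\Gamma-U_+}_+$. For $s=\lambda_3^+$, the tangent at $U_+$ is an eigenvector of the linearization close to $r$, hence equal to $r$. Thus $\Gamma'=r+O(\delta)$ and $\Gamma''=O(1)$ for $|\zeta|+|s-\lambda_3^+|=O(\delta)$. By compactness these bounds are uniform in $\nu$. In particular $U_-=\Gamma(b)=U_++br+O(\delta^2)$. So $\lambda_3^--\lambda_3^+=\Lambda b+O(\delta^2)$, and $b>0$ by \eqref{RH}.

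Pairing \eqref{ode} with $r$ gives, on the curve,
\[
(\beta+O(\delta))\zeta'=G(\zeta):=\ip r{F(\Gamma)-F(U_+)-s(\Gamma-U_+)}_+ .
\]
The function $G$ vanishes at $0$ and $b$. Moreover $G''=\Lambda+O(\delta)$, because $\ip r{(F'(\Gamma)-s)\Gamma''}_+=O(\delta)$. Hence $G=\frac12(\Lambda+O(\delta))\zeta(\zeta-b)$, and $z=1-\zeta/b$ gives the first two claims in \eqref{profile}. The last one holds because $\zeta'$ is a $C^1$ function of $\zeta$.
\end{proof}

\begin{lemma}[{\cite[Lemma 2.9]{KV}}]\label{l:poincare}
For $f\in L^2(0,1)\cap H^1_{\rm loc}(0,1)$,
\[
\int_0^1f^2dz-\Big(\int_0^1f\,dz\Big)^2\le\frac12\int_0^1z(1-z)f_z^2\,dz .
\]
\end{lemma}

\begin{proof}
The left side equals $\iint_{x<y}(f(y)-f(x))^2\,dx\,dy\le\iint_{x<y}(y-x)\int_x^yf_z^2\,dz\,dx\,dy$. It remains to note that $\int_0^z\int_z^1(y-x)\,dy\,dx=\frac12z(1-z)$.
\end{proof}

\section{Proof of the main result}\label{s:main}

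We have $U^\ve(t,x)=U(t/\ve,x/\ve)$, where $U$ solves \eqref{sys}, \eqref{data}. From now on $(t,x)$ denote the scaled variables.

\subsection{Construction of the shift}

Given a shift $X(t)$, evaluate $z$ and all barred quantities at $\xi=x-st-X(t)$. Set
\[
w=U-\bar U,\qquad e=\eta(U)-\eta(\bar U)-\bar Y\cdot w,\qquad a=1+Kbz,\qquad \cE=\int_\R a\,e\,dx .
\]
The constant $K$ is independent of $\delta$ and is fixed in Section \ref{s:contraction}. Near $U_+$, $e$ is comparable to $|w|^2$. We let $X$ follow the gradient flow of $\cE$:
\begin{equation}\label{shift}
\dot X=-\frac{2\Lambda}b\,\cY,\quad X(0)=0,\qquad \cY:=\partial_X\cE=\int_\R\big(a\,\bar Y'\cdot w-a'e\big)\,dx .
\end{equation}
For a solution that stays near $U_+$, $\cY$ is bounded, continuous in $t$ and Lipschitz in $X$, by \eqref{profile}. So $X$ exists as long as $U$ does, and $\dot X$ is continuous and bounded.

\subsection{Reformulation of the problem}

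\begin{proposition}\label{p:global}
For small $\delta$, the problem \eqref{sys}, \eqref{data} has a unique global solution. It satisfies Theorem \ref{thm}(i) with $\ve=1$, and
\begin{equation}\label{decay}
|X(t)|\le C\sqrt t,\qquad \|w(t)\|_\infty\le C(\ln t)^{-1/6}\quad(t\ge2).
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm}]
Part (i) is invariant under the scaling. In scaled variables, the region in \eqref{limit} is $h/\ve\le t\le T/\ve$, $|x-st|\ge h/\ve$. There $|X|\le C\sqrt{T/\ve}\le h/(2\ve)$ for small $\ve$. So $\xi$ has the sign of $x-st$, and $|\xi|\ge h/(2\ve)$. By \eqref{profile}, $|\bar U-U^S|\le Ce^{-c\delta h/\ve}$. Now \eqref{limit} follows from \eqref{decay}.
\end{proof}

To state the local result, put $\|f\|_{(k)}=\|e^{kx}f\|_\infty$ and, on a time interval $(0,T]$,
\[
|f|_k=\sup_{t}\|f(t)\|_{(k)}+\sup_{\tau<t}\Big(\frac t{t-\tau}\Big)^{1/4}\|f(t)-f(\tau)\|_{(k)},\qquad N_k(f)=|f|_k+|\sqrt t\,\hat f_x|_k .
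\]

\begin{proposition}[Local existence]\label{p:local}
There are $T_0\in(0,1]$ and $\rho_0>0$ with the following property. If $\|U_0-U_+\|_\infty\le\rho_0$, then \eqref{sys} has a distributional solution on $[0,T_0]$ with data $U_0$ such that
\begin{equation}\label{local}
N_k(U-U_*)\le C\|U_0-U_*\|_{(k)}
\end{equation}
for all $T\le T_0$, all $|k|\le T^{-1/2}$, and all constant states $U_*$ with $|U_*-U_+|\le\rho_0$.
\end{proposition}

Let $t_n=nT_0/2$, and let $\rho\ge\delta$ be small. Starting from \eqref{data}, we apply Proposition \ref{p:local} at the times $t_0,\dots,t_n$, provided that $\|U(t_j)-U_+\|_\infty\le\rho$ for $j\le n$. Consecutive pieces agree where they overlap, by uniqueness of the fixed point in Section \ref{s:local}. We call the resulting function on $[0,t_n+T_0]$ a \emph{$\rho$-small solution}. It satisfies $\|U-U_+\|_\infty\le C\rho$. Let $\sigma=u_x/v-p$ be the stress, and let $t_*=\min\{t,T_0\}$.

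\begin{lemma}[Regularity]\label{l:reg}
A $\rho$-small solution satisfies Theorem \ref{thm}(i) with $\ve=1$, with constants independent of $n$. The functions $\sigma$ and $\theta_x/v$ are continuous for $t>0$, and
\begin{equation}\label{pointwise}
|U_x|\le Ct_*^{-1/2},\qquad |U-U_\pm|+\sqrt{t_*}\,|U_x|\le C\delta e^{Ct-|x|/\sqrt{t_*}}\quad(\pm x>0).
\end{equation}
\end{lemma}

In particular, $U$ is a solution in the sense of the introduction, and $w$ is continuous in $t\ge0$ with values in $L^2$.

\begin{proposition}[A-priori estimates]\label{p:apriori}
There are $K$ and $\rho$ such that every $\rho$-small solution satisfies
\begin{equation}\label{contraction}
\cE'+c\Big(\|\hat w_x\|^2+\delta\int_\R z'|w|^2dx+\delta\dot X^2\Big)\le0,\qquad \cE(0)\le C\delta .
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{p:global}]
Let $U$ be $\rho$-small on $[0,t_n+T_0]$. At time $t_{n+1}$ we have $\|w\|^2\le C\delta$ by \eqref{contraction}, and $\|w_x\|_\infty\le C$ by \eqref{pointwise}. On each half-line,
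\begin{equation}\label{interp}
\|f\|_\infty^3\le3\|f_x\|_\infty\|f\|^2 .
\end{equation}
Hence $\|U(t_{n+1})-U_+\|_\infty\le C\delta^{1/3}\le\rho$ if $\delta$ is small. By induction, $U$ is global. Next, \eqref{contraction} gives $\int_0^\infty\dot X^2dt\le C$, so $|X|\le C\sqrt t$. Uniqueness is proved in Section \ref{s:local}, and the decay of $w$ in Section \ref{s:uniform}.
\end{proof}

\subsection{Local existence, regularity and uniqueness}\label{s:local}

\begin{proof}[Proof of Proposition \ref{p:local}]
Let $S(t)=\exp(t\hat B_+\partial_x^2)$, a pair of scalar heat semigroups, and let $\mathcal Lh=\int_0^t\partial_xS(t-\tau)h(\tau)\,d\tau$. We look for a fixed point of
\[
\mathcal TU=\Big(v_0+\int_0^tu_x\,d\tau,\ \ S(t)\hat U_0+\mathcal Lh\Big),\qquad h=(\hat B(U)-\hat B_+)\hat U_x-\hat F(U)+\hat F(U_+).
\]
For $t\le T$ and $|k|\le T^{-1/2}$, the operator $\partial_x^jS(t)$ has norm at most $C_jt^{-j/2}$ for $\|\cdot\|_{(k)}$. We claim that
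\begin{equation}\label{maxreg}
|\mathcal Lh|_k+|\sqrt t\,\partial_x\mathcal Lh|_k\le C|\sqrt t\,h|_k .
\end{equation}
Suppose $|\sqrt t\,h|_k=1$. Then, for $\tau<t$,
\[
\|h(\tau)\|_{(k)}\le\tau^{-1/2},\qquad \|h(t)-h(\tau)\|_{(k)}\le C\tau^{-1/2}\Big(\frac{t-\tau}t\Big)^{1/4}.
\]
The first inequality and the bounds on $S$ give $|\mathcal Lh|_k\le C$. The second shows that
\[
g(t):=\hat B_+\partial_x\mathcal Lh(t)=\int_0^tS'(t-\tau)\big(h(\tau)-h(t)\big)d\tau+(S(t)-1)h(t)
\]
is $O(t^{-1/2})$. For $t/2\le t'<t$ and $\ell=t-t'$, we have
\begin{align*}
g(t)-g(t')={}&\int_{t'}^tS'(t-\tau)\big(h(\tau)-h(t)\big)d\tau+\int_0^{t'}\big(S'(t-\tau)-S'(t'-\tau)\big)\big(h(\tau)-h(t')\big)d\tau\\
&+(S(t)-S(t'))h(t')+(S(\ell)-1)\big(h(t)-h(t')\big).
\end{align*}
The operator in the second integral has norm at most $C\ell/((t-\tau)(t'-\tau))$. Therefore each of the four terms is $O(t^{-1/2}(\ell/t)^{1/4})$. This proves \eqref{maxreg}.

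We also have $|fg|_k\le|f|_0|g|_k$, $|\sqrt t|_0\le C\sqrt T$, and $|\int_0^tu_x\,d\tau|_k\le C\sqrt T\,|\sqrt t\,u_x|_k$. Let $U$ and $U'$ lie in a small ball $N_0(\,\cdot-U_+)\le\rho_1$, and let $\mathcal T'$ be the map with data $U_0'$. Since $B$ and $F$ are smooth,
\[
N_k(\mathcal TU-\mathcal T'U')\le C\|U_0-U_0'\|_{(k)}+C(\rho_1+\sqrt T)\,N_k(U-U').
\]
Choose $\rho_1$ and $T_0$ so that $C(\rho_1+\sqrt{T_0})\le\frac12$, and then choose $\rho_0\ll\rho_1$. Constant states are fixed points for their own data. Taking $k=0$, we see that $\mathcal T$ maps the ball to itself and is a contraction there. Taking $U'=U_*$ and iterating $\mathcal T$ from $U_*$ gives \eqref{local}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:reg}]
Apply \eqref{local} with $k=0$, $U_*=U_+$, and with $k=\pm t_*^{-1/2}$, $U_*=U_\pm$, iterating over the times $t_j$. This gives \eqref{pointwise}, except for the bounds on $v_x$. It also shows that $U$ and the flux
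\[
\Phi=\hat V-\hat F=(\sigma,\ \nu\theta_x/v+\sigma u)
\]
are H\"older continuous in time. Precisely, $\|\Phi(t)-\Phi(t-\ell)\|_\infty\le Ct_*^{-3/4}\ell^{1/4}$ for $\ell\le t_*/4$.

Since $\Phi_x=\hat U_t$, the average of $\Phi$ over $[t-\ell,t]$ is Lipschitz in $x$ with constant $C/\ell$. Hence
\[
|\Phi(t,x)-\Phi(t,x')|\le C|x-x'|/\ell+Ct_*^{-3/4}\ell^{1/4}.
\]
If $|x-x'|\le\sqrt{t_*}$, take $\ell=\frac14t_*^{3/5}|x-x'|^{4/5}$. Otherwise use $|\Phi|\le Ct_*^{-1/2}$. It follows that $\sigma$ and $\theta_x/v$ are $\frac15$-H\"older in $x\in\R$, with the time-integrable constant $Ct_*^{-3/5}$.

Now let $I(\tau,t,x)=\int_\tau^t\sigma\,dt'$. From $\sigma=(\ln v)_t-p$ and $\sigma_x=u_t$ we get
\[
I\le C-c(t-\tau),\qquad I_x=u(t)-u(\tau).
\]
The mass equation reads $v_t=\sigma v+R\theta$. Therefore
\begin{align}
v&=v_0e^{I(0,t)}+R\int_0^t\theta(\tau)e^{I(\tau,t)}d\tau,\label{vformula}\\
v_x&=v_0\big(u(t)-u_0\big)e^{I(0,t)}+R\int_0^t\Big(\theta_x(\tau)+\theta(\tau)\big(u(t)-u(\tau)\big)\Big)e^{I(\tau,t)}d\tau\qquad(x\ne0).\label{vxformula}
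\end{align}
By \eqref{vxformula}, $v_x$ is bounded, and \eqref{pointwise} follows. Consequently $v$, $u_x=v_t=\sigma v+R\theta$ and $\theta_x=v\cdot(\theta_x/v)$ have the stated H\"older continuity on each side of $x=0$. Their H\"older constants in $x$ are at most $Ct_*^{-3/5}$. Inserting this into \eqref{vxformula} gives the H\"older continuity of $v_x$.

Interior Schauder theory \cite{LSU} states that a weak solution of $f_t=(\alpha f_x)_x+g$, with $\alpha>0$ and $\alpha,\alpha_x,g$ H\"older continuous, has locally H\"older continuous $f_t$ and $f_{xx}$. We apply it on $x\ne0$, first to $u$ and then to $c_v\theta_t=\nu(\theta_x/v)_x+\sigma u_x$. Note also that $v_{xt}=u_{xx}$.

Finally, the integral in \eqref{vformula} is continuous in $x$. So, at $x=0$,
\begin{equation}\label{jumpformula}
[v]=(v_+-v_-)e^{I(0,t,0)},\qquad [u_x]=\sigma[v],\qquad [\theta_x]=\frac{\theta_x}v[v].
\end{equation}
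This gives \eqref{jumps}. At $t=1$ we have $\sigma=-p_++O(\rho)\ne0$, as used in Remark 1.
\end{proof}

\begin{proof}[Proof of uniqueness]
Let $U$ be the solution constructed above, let $U'$ be any solution, and put $\tilde U=U-U'$. The difference of the viscous fluxes is $B(U')\tilde U_x+(B(U)-B(U'))U_x$. The matrix $B$ is triangular, its second row depends only on $v$, and its third row only on $(v,u)$. Also $|U_x|\le Ct^{-1/2}$ for $t\le T_0$. Thus, with norms taken in $L^2(e^{-|x|}dx)$, the standard energy estimates for $t\le T_0$ read
\begin{align*}
\tfrac d{dt}\|\tilde u\|^2+c\|\tilde u_x\|^2&\le C\big(t^{-1}\|\tilde v\|^2+\|\tilde u\|^2+\|\tilde E\|^2\big),\\
\tfrac d{dt}\|\tilde E\|^2&\le C\big(\|\tilde u_x\|^2+t^{-1}\|(\tilde v,\tilde u)\|^2+\|\tilde E\|^2\big).
\end{align*}
Moreover $\|\tilde v\|^2\le t\int_0^t\|\tilde u_x\|^2$. Let $M(t)=\sup_{[0,t]}\|\tilde E\|^2$. The first estimate and Gronwall's lemma give $\|\tilde u\|^2+\int_0^t\|\tilde u_x\|^2\le CtM(t)$. The second then gives $M(t)\le CtM(t)$. Hence $\tilde U=0$ for small $t$. At later times the singular factor is absent, and Gronwall's lemma applies directly.
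\end{proof}

\section{A-priori estimates}\label{s:apriori}

\subsection{Relative entropy method}

For a function $G$ of the state, write $G(U|\bar U)=G(U)-G(\bar U)-G'(\bar U)w$. Put
\[
\psi=u-\bar u,\qquad q=-\bar Y\cdot(F(U)-F(\bar U))=\frac{(p-\bar p)\psi}{\bar\theta},\qquad j=q-(Y-\bar Y)\cdot(V-\bar V).
\]
Since $\eta''F'=-Y\cdot F''$, Taylor's formula gives
\begin{equation}\label{taylor}
e=\tfrac12w\cdot\eta''(\bar U)w+O(|w|^3),\qquad q=\tfrac12w\cdot\eta''(\bar U)F'(\bar U)w+O(|w|^3).
\end{equation}

\begin{lemma}
The flux $j$ is continuous across $x=0$, and for $x\ne0$,
\begin{equation}\label{identity}
e_t+j_x=-(Y-\bar Y)_x\cdot(V-\bar V)-\bar Y'\cdot F(U|\bar U)+Y(U|\bar U)\cdot\bar V'+\dot X\,\bar Y'\cdot w .
\end{equation}
\end{lemma}

\begin{proof}
The flux $j$ equals $-\psi\sigma/\bar\theta$ plus a smooth function of $u$, $\theta$, $\theta_x/v$ and the profile. So it is continuous. Next,
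\[
e_t=(Y-\bar Y)\cdot U_t-\eta''(\bar U)w\cdot\bar U_t,\qquad \bar U_t=-F(\bar U)_x+\bar V'-\dot X\bar U'.
\]
By \eqref{entropy} and the symmetry of $\eta''F'$, the inviscid terms in $e_t$ add up to
\[
\bar Y\cdot F(U)_x+\bar Y'\cdot F'(\bar U)w=-q_x-\bar Y'\cdot F(U|\bar U).
\]
The viscous terms add up to $(Y-\bar Y)\cdot(V-\bar V)_x+Y(U|\bar U)\cdot\bar V'$, and the shift contributes $\dot X\bar Y'\cdot w$.
\end{proof}

\subsection{Contraction property}\label{s:contraction}

\begin{proof}[Proof of Proposition \ref{p:apriori}]
In this proof $\ip\cdot\cdot=\ip\cdot\cdot_+$, and $dz=z'dx$. Set
\[
\cD=\int_\R\ip{w_x}{B_+w_x}\,dx,\qquad \cG=b\int_0^1|w|^2dz .
\]
Then $\cD$ is comparable to $\|\hat w_x\|^2$. Recall that $|w|\le C\rho$, $a=1+O(K\rho)$ and $|\bar U'|\le Cbz'\le C\rho^2$.

The first component of $V$ vanishes, and $\hat Y$ depends only on $\hat U$. Therefore
\[
V-\bar V=B(U)w_x+O(bz'|w|),\qquad (\hat Y-\hat{\bar Y})_x=\widehat{\eta''}(U)\hat w_x+O(bz'|w|).
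\]
The resulting cross terms obey $bz'|w||\hat w_x|\le\rho|\hat w_x|^2+C\rho\,bz'|w|^2$. By \eqref{ode} and \eqref{profile}, $\bar V'=(F'(\bar U)-s)\bar U'=O(\delta bz')$.

Multiply \eqref{identity} by $a$, integrate, and use $a_t=-(s+\dot X)Kbz'$. Freezing all coefficients at $U_+$ by \eqref{profile} and \eqref{taylor}, we obtain
\begin{equation}\label{balance}
\cE'\le-\cD+\frac b2\int_0^1\Big(\ip r{F''(U_+)(w,w)}-K\ip w{(\lambda_3^+-A_+)w}\Big)dz+\dot X\cY+C_K\rho\,(\cD+\cG).
\end{equation}

Now split
\[
w=fr+g,\qquad f=\ip{B_+r}w/\beta .
\]
The scalar $f$ depends only on $\hat w$, so it has no jump. The vector $g$ lies in the plane $(B_+r)^\perp$, which does not contain $r$. Since $\lambda_3^+$ is the largest eigenvalue of $A_+$ and is simple,
\begin{equation}\label{forms}
\ip w{(\lambda_3^+-A_+)w}\ge c|g|^2,\qquad \ip r{F''(U_+)(w,w)}\le\tfrac54\Lambda f^2+C|g|^2 .
\end{equation}
The Cauchy--Schwarz inequality for the form $\ip\cdot{B_+\cdot}$ gives $\beta f_x^2\le\ip{w_x}{B_+w_x}$. By \eqref{profile} and Lemma \ref{l:poincare},
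\begin{equation}\label{diss}
\cD\ge\beta\int_0^1f_z^2\,z'\,dz\ge(1-C\delta)\,\Lambda b\,\Big(\int_0^1f^2dz-\Big(\int_0^1f\,dz\Big)^2\Big).
\end{equation}
Note that $\beta$ has cancelled. Finally, $\cY=-b\int_0^1\big(f+O(|g|)+O(C_K\rho|w|)\big)dz$ by \eqref{shift}. Hence
\begin{equation}\label{mean}
b\Big(\int_0^1f\,dz\Big)^2\le\frac2b\cY^2+Cb\int_0^1|g|^2dz+C_K\rho\,\cG .
\end{equation}

Insert \eqref{forms} into \eqref{balance}, and apply \eqref{diss} and \eqref{mean} to three quarters of $\cD$. Since $\dot X\cY=-2\Lambda\cY^2/b$,
\[
\cE'\le-\frac14\cD-\frac{\Lambda b}8\int_0^1f^2dz-(cK-C)\,b\int_0^1|g|^2dz-\frac\Lambda{2b}\cY^2+C_K\rho\,(\cD+\cG).
\]
Choose $K$ so that $cK-C\ge1$, and then choose $\rho$ small. This proves the differential inequality in \eqref{contraction}. At $t=0$ we have $|w|\le Cbz(1-z)$, so $\cE(0)\le C\delta$ by \eqref{profile}.
\end{proof}

\subsection{Energy estimates}\label{s:energy}

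From here on $U$ is the global solution, $t\ge1$, and constants may depend on $\delta$. In particular, $z'$ is comparable to $z(1-z)$ and decays exponentially. One more energy estimate is needed. It is the classical one of Kanel' \cite{Ka}.

\begin{lemma}\label{l:m}
The function $m(t)=\|w_x\|^2+\int_\R z'|w|^2dx+\dot X^2$ satisfies
\begin{equation}\label{m}
\int_1^\infty m\,dt\le C,\qquad \|w\|_\infty^4\le Cm .
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi=\ln(v/\bar v)$. The mass and momentum equations give
\begin{gather*}
\varphi_t=\frac{u_x}v-\frac{\bar u'}{\bar v}+\dot X\frac{\bar v'}{\bar v}=O(\omega),\qquad \omega:=|\hat w_x|+z'(|w|+|\dot X|),\\
\varphi_{xt}-\psi_t=(p-\bar p)_x+O(z'|\dot X|)=-p\varphi_x+O(\omega).
\end{gather*}
Hence, for $x\ne0$,
\[
\big(\tfrac12\varphi_x^2-\psi\varphi_x\big)_t+(\psi\varphi_t)_x=\varphi_x(\varphi_{xt}-\psi_t)+\psi_x\varphi_t\le-c\varphi_x^2+C\omega^2 .
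\]
At $x=0$ we have $[\psi\varphi_t]=\psi[p]=O(e^{-ct})$. By \eqref{contraction}, $\|\psi\|\le C$ and $\int_1^\infty\|\omega\|^2dt\le C$. By \eqref{pointwise}, $\|\varphi_x(1)\|\le C$. Integration therefore gives $\int_1^\infty\|\varphi_x\|^2dt\le C$. Since $(v-\bar v)_x=v\varphi_x+O(z'|w|)$, the first claim follows. The second follows from $\|f\|_\infty^2\le2\|f\|\|f_x\|$ on each half-line.
\end{proof}

The function $t\mapsto\|w(t)\|_\infty$ is uniformly continuous on $[1,\infty)$, so \eqref{m} shows that it tends to zero. \emph{For a constant ratio $\kappa/\ve$, the convergence in Theorem \ref{thm}(ii) is now proved.}

\section{Uniform decay}\label{s:uniform}

It remains to prove the second bound in \eqref{decay}, with a constant independent of $\nu$. Put
\[
W=\int_{-\infty}^xw\,dx',\qquad H=\int_{-\infty}^xe\,dx',\qquad \chi=1-z .
\]
By \eqref{contraction}, $0\le H\le C$. We shall show that $W$ is bounded in mean square behind the shock, and then interpolate between $W$ and $w_x$. By \eqref{m}, errors of relative size $m$ can be absorbed by Gronwall's lemma. In this connection we use that, for every $\vartheta>0$,
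\begin{equation}\label{young}
\|w\|_\infty+|\dot X|\le\vartheta+C_\vartheta m .
\end{equation}
We begin ahead of the shock, where all characteristics are incoming.

\begin{lemma}\label{l:right}
$\int_\R z|w|\,dx\le C$ for $t\ge1$.
\end{lemma}

\begin{proof}
Use \eqref{identity} with the constant state $U_+$ in place of $\bar U$, and denote the corresponding quantities by $e_+$ and $q_+$. The right side is then $-Y_x\cdot V\le-c|\hat U_x|^2$. By \eqref{taylor},
\[
q_+\le\big(\lambda_3^++C\|w\|_\infty\big)e_++C\chi .
\]
For small $\alpha>0$ we also have $\alpha|(Y-Y_+)\cdot V|\le Y_x\cdot V+C\alpha^2e_+$. So $J=\int e^{\alpha\xi}e_+\,dx$ satisfies
\[
J'\le\alpha\big(\lambda_3^+-s+C\alpha+|\dot X|+C\|w\|_\infty\big)J+C\int_\R e^{\alpha\xi}\chi\,d\xi .
\]
Since $s>\lambda_3^+$, \eqref{young} gives $J'\le(-c+Cm)J+C$ for small $\alpha$. Hence $J\le C$, and $\int_{\xi>0}|U-U_+|\,dx\le C$. The lemma follows, because $z$ is integrable on $\xi<0$ and $\bar U-U_+$ on $\xi>0$.
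\end{proof}

Integrating the equation for $w$ gives
\begin{equation}\label{W}
W_t=-(F(U)-F(\bar U))+(V-\bar V)+\dot X(\bar U-U_-).
\end{equation}
In particular, $W(t,+\infty)=X(t)(U_+-U_-)+O(1)$. By Lemma \ref{l:right} and the bound $\|w\|\le C$,
\begin{equation}\label{WX}
|W-X(U_+-U_-)|\le C(1+|\xi|^{1/2}).
\end{equation}
The right side of \eqref{identity} has $L^1$ norm at most $Cm$, so
\begin{equation}\label{H}
H_t=-j+O(m).
\end{equation}
Fix $T\ge1$ and let $L=C_0T$. By \eqref{pointwise} and $|X|\le C\sqrt t$, we can choose $C_0$ so large that
\begin{equation}\label{far}
\xi\le-1\quad\text{and}\quad|w|+|W|\le Ce^{cx}\qquad\text{for } x\le-L,\ 1\le t\le T .
\end{equation}

\begin{lemma}\label{l:W}
$\int_{-L}^\infty\chi\,|W(T)|^2dx\le CT$.
\end{lemma}

\begin{proof}
Here $\ip\cdot\cdot=\ip\cdot\cdot_-$, integrals in $x$ are over $(-L,\infty)$, and $1\le t\le T$. Note that $\int\chi\,dx\le CT$ and $|\bar U-U_-|\le Cz$. Let $r_1,r_3$ be unit eigenvectors of $A_-$ for $\lambda_1^-,\lambda_3^-$. The functionals $\ip{r_1}\cdot$, $\ip{r_3}\cdot$ and $Y_-=\eta'(U_-)$ are left eigenvectors of $A_-$ for its three eigenvalues. It suffices to bound these three components of $W$.

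\emph{Step 1: the acoustic components.} Let $i\in\{1,3\}$ and $\lambda=\lambda_i^-$. For $k\in\R$ and $M>0$, set
\[
Z=k\ip{r_i}W+(2-i)MH,\qquad J=\int\chi e^Zdx .
\]
Constants may depend on $k$ and $M$. Let $\cR$ denote any term bounded by a multiple of
\[
|w|^3+|w||w_x|+z\big(|w|+|w_x|+|\dot X|\big)+m .
\]
Expanding \eqref{W} and \eqref{H} at $U_-$, with the help of \eqref{taylor}, gives
\[
Z_t+\lambda Z_x=k\ip{r_i}{B_-w}_x-\frac k2\ip{r_i}{F''(U_-)(w,w)}-MP(w)+\cR,
\]
where $P(w)=\frac{2-i}2\ip w{(A_--\lambda)w}$. Because $\lambda$ is an extreme eigenvalue, $P$ is nonnegative and vanishes only on $\R r_i$.

Multiply by $\chi e^Z$ and integrate. The function $B_-w$ has no jump, so we may integrate the viscous term by parts, using $Z_x=k\ip{r_i}w+O(|w|^2)$ and $|\chi_x|\le C\chi z$. The boundary terms at $x=-L$ are bounded, by \eqref{far}. We obtain
\begin{gather*}
J'\le(s+\dot X-\lambda)\int z'e^Zdx-\int\chi e^ZQ(w)\,dx+\int\chi e^Z|\cR|\,dx+C,\\
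Q(w)=k^2\ip{r_i}{B_-w}\ip{r_i}w+\frac k2\ip{r_i}{F''(U_-)(w,w)}+MP(w).
\end{gather*}
By \eqref{entropy}, $\ip{r_i}{B_-r_i}\ge c>0$. So, for every $k$ with $|k|$ large, $Q(r_i)\ge1$. We then fix $M=M(k)$ so large that $Q(w)\ge c|w|^2$ for all $w$.

By \eqref{m} and Young's inequality, $|\cR|\le\vartheta(|w|^2+z)+C_\vartheta(|w_x|^2+m)$ for every $\vartheta>0$. Since $\ln(\chi e^Z)$ is uniformly Lipschitz in $x$, we have $\sup\chi e^Z\le CJ$, and so $\int\chi e^Z|w_x|^2dx\le CmJ$. Together with \eqref{young} and $c\chi z\le z'\le C\chi$, this yields, for every $\vartheta>0$,
\begin{equation}\label{J}
J'\le(s-\lambda_i^-+\vartheta)\int z'e^Zdx+C_\vartheta mJ+C,\qquad J(1)\le CT .
\end{equation}
By \eqref{WX} and \eqref{far}, $\int z'e^Zdx$ is comparable to $\exp\big(k\ip{r_i}{U_+-U_-}X\big)$.

Take first $i=3$. Since $s<\lambda_3^-$, Gronwall's lemma gives $J(T)+\int_1^T\!\int z'e^Zdx\,dt\le CT$. For small $\delta$ we have $\ip{r_3}{U_+-U_-}\ne0$, and $k$ may be arbitrarily large and of either sign. Therefore
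\begin{equation}\label{Xexp}
\int_1^Te^{k|X|}dt\le C_kT\qquad\text{for every }k>0 .
\end{equation}
Now take $i=1$. By \eqref{Xexp}, the first term on the right of \eqref{J} has time integral at most $CT$. So again $J(T)\le CT$. Using both signs of $k$ and the boundedness of $H$, we conclude that $\int\chi\ip{r_i}{W(T)}^2dx\le CT$ for $i=1,3$.

\emph{Step 2: the entropy component.} Let $Z=Y_-\cdot W+H$. By the definition of $q$, the inviscid terms in \eqref{W} and \eqref{H} combine to $(\bar Y-Y_-)\cdot(F(U)-F(\bar U))=O(z|w|)$. Hence
\[
|Z_t|\le C\big(|w_x|+z(|w|+|\dot X|)+m\big).
\]
By \eqref{WX}, the function $J=\int\chi Z^2dx$ satisfies
\[
J'\le C(1+X^2)+C\sqrt J\,\big(\sqrt m+m\sqrt T\big),\qquad J(1)\le CT .
\]
Integrating and using \eqref{m} and \eqref{Xexp}, we get $\sup J\le CT+C\sqrt{T\sup J}$. So $J(T)\le CT$. Since $H$ is bounded, the lemma follows.
\end{proof}

\begin{proof}[Proof of the second bound in \eqref{decay}]
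At time $T$, write $|w|^2=\chi\,w\cdot W_x+z|w|^2$, and integrate the first term by parts on $(-L,0)$ and $(0,\infty)$. The jump term is at most $C|W(T,0)|\,|[v]|\le CTe^{-cT}$. The region $x\le-L$ and the boundary term at $-L$ are exponentially small, by \eqref{far}. Lemmas \ref{l:right} and \ref{l:W} then give
\begin{align*}
\|w(T)\|^2&\le\int_{-L}^\infty\big(\chi|w_x|+z'|w|\big)|W|\,dx+\|w\|_\infty\int_\R z|w|\,dx+Ce^{-cT}\\
&\le C\Big(\sqrt{Tm(T)}+m(T)^{1/4}+e^{-cT}\Big).
\end{align*}
Let $t\ge2$. Since $\int_{\sqrt t}^tdT/T=\frac12\ln t$, \eqref{m} provides $T\in[\sqrt t,t]$ with $Tm(T)\le C/\ln t$. As $\cE$ is nonincreasing,
\[
\|w(t)\|^2\le C\|w(T)\|^2\le C(\ln t)^{-1/2}.
\]
Finally, \eqref{interp} and \eqref{pointwise} give $\|w(t)\|_\infty\le C(\ln t)^{-1/6}$. This completes the proofs of Proposition \ref{p:global} and Theorem \ref{thm}.
\end{proof}

\small
\begin{thebibliography}{99}

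\bibitem{Al} S. Alinhac, \emph{The null condition for quasilinear wave equations in two space dimensions I}. Invent. Math. \textbf{145} (2001), 597--618.

\bibitem{BB} S. Bianchini and A. Bressan, \emph{Vanishing viscosity solutions of nonlinear hyperbolic systems}. Ann. of Math. \textbf{161} (2005), 223--342.

\bibitem{CHN} K. Chen, R. Hu and Q.-H. Nguyen, \emph{Local well-posedness of the 1d compressible Navier--Stokes system with rough data}. arXiv:2206.14160.

\bibitem{CW} L. Chen and Y. Wang, \emph{Time-decay rates toward viscous shock waves for the one-dimensional compressible Navier--Stokes--Fourier system}. arXiv:2611.22836.

\bibitem{Da} C. M. Dafermos, \emph{The second law of thermodynamics and stability}. Arch. Ration. Mech. Anal. \textbf{70} (1979), 167--179.

\bibitem{Di} R. J. DiPerna, \emph{Uniqueness of solutions to hyperbolic conservation laws}. Indiana Univ. Math. J. \textbf{28} (1979), 137--188.

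\bibitem{Gi} D. Gilbarg, \emph{The existence and limit behavior of the one-dimensional shock layer}. Amer. J. Math. \textbf{73} (1951), 256--274.

\bibitem{GX} J. Goodman and Z. P. Xin, \emph{Viscous limits for piecewise smooth solutions to systems of conservation laws}. Arch. Ration. Mech. Anal. \textbf{121} (1992), 235--265.

\bibitem{Ho} D. Hoff, \emph{Discontinuous solutions of the Navier--Stokes equations for compressible flow}. Arch. Ration. Mech. Anal. \textbf{114} (1991), 15--46.

\bibitem{HL} D. Hoff and T.-P. Liu, \emph{The inviscid limit for the Navier--Stokes equations of compressible, isentropic flow with shock data}. Indiana Univ. Math. J. \textbf{38} (1989), 861--915.

\bibitem{Hp} E. Hopf, \emph{The partial differential equation $u_t+uu_x=\mu u_{xx}$}. Comm. Pure Appl. Math. \textbf{3} (1950), 201--230.

\bibitem{HW} F. M. Huang and T. Wang, \emph{Vanishing dissipation limit for non-isentropic Navier--Stokes equations with shock data}. arXiv:2306.02067.

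\bibitem{Ka} Ya. I. Kanel', \emph{On a model system of equations of one-dimensional gas motion}. Differ. Uravn. \textbf{4} (1968), 721--734.

\bibitem{KV} M.-J. Kang and A. Vasseur, \emph{Contraction property for large perturbations of shocks of the barotropic Navier--Stokes system}. J. Eur. Math. Soc. \textbf{23} (2021), 585--638.

\bibitem{KVW} M.-J. Kang, A. Vasseur and Y. Wang, \emph{Time-asymptotic stability of generic Riemann solutions for compressible Navier--Stokes--Fourier equations}. arXiv:2306.05604.

\bibitem{KS} A. V. Kazhikhov and V. V. Shelukhin, \emph{Unique global solution with respect to time of initial-boundary value problems for one-dimensional equations of a viscous gas}. J. Appl. Math. Mech. \textbf{41} (1977), 273--282.

\bibitem{KMV} Y.-S. Kwon, J. Meng and A. Vasseur, \emph{$a$-contraction applied to the time-asymptotic stability of weak shocks for a general 1-D viscous system}. arXiv:2611.01258.

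\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}. Amer. Math. Soc., Providence, 1968.

\bibitem{MP} A. Majda and R. L. Pego, \emph{Stable viscosity matrices for systems of conservation laws}. J. Differential Equations \textbf{56} (1985), 229--262.

\bibitem{Va} A. Vanderbauwhede, \emph{Centre manifolds, normal forms and elementary bifurcations}. Dynamics Reported \textbf{2} (1989), 89--169.

\bibitem{Yu} S.-H. Yu, \emph{Zero-dissipation limit of solutions with shocks for systems of hyperbolic conservation laws}. Arch. Ration. Mech. Anal. \textbf{146} (1999), 275--370.

\end{thebibliography}
\end{document}
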